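\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\GK}{\operatorname{GKdim}}

\title{Growth and Gelfand--Kirillov dimension of axial algebras of Monster type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In 2015, Hall, Rehren and Shpectorov introduced axial algebras. These are commutative nonassociative algebras generated by idempotents which behave like the axes of the Griess algebra. This paper determines, up to equivalence, the growth functions of infinite dimensional finitely generated axial algebras. Every nondecreasing function between $\log n$ and an exponential function occurs. In characteristic zero it occurs for a simple algebra which has a nondegenerate Frobenius form and is generated by four primitive axes of Monster type $(\frac14,\frac1{32})$. In particular, every $s\in[0,\infty]$ is the Gelfand--Kirillov dimension of such an algebra. This answers a question of Kaygorodov, who asked whether an axial algebra can have Gelfand--Kirillov dimension strictly between $1$ and $2$.

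The same growth functions are also obtained for every Monster type $(\alpha,\frac12)$, over any field of characteristic other than $2$ and $3$.
\end{abstract}

\section*{Introduction}

The Griess algebra, whose automorphism group is the Monster, is generated by idempotents whose eigenvectors multiply according to a short list of rules, called a fusion law. Miyamoto \cite{mi} found the same rules in vertex operator algebras, and Sakuma \cite{sak} showed that there two such idempotents generate a subalgebra of dimension at most eight. Ivanov \cite{iv} turned these properties into the axioms of Majorana algebras. Hall, Rehren and Shpectorov \cite{hrs} then defined the wider class of axial algebras. Most of the examples which have been studied are finite dimensional. The best known exception is the Highwater algebra, of Monster type $(2,\frac12)$, found by Franchi, Mainardis and Shpectorov \cite{fms} and by Yabe \cite{ya}.

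This paper is concerned with the growth of infinite dimensional axial algebras. In the classical varieties of algebras, growth is subject to strong restrictions. An associative algebra cannot have Gelfand--Kirillov dimension strictly between $0$ and $1$, and by Bergman's gap theorem it cannot have dimension strictly between $1$ and $2$ either (see \cite{kl}). Martinez and Zelmanov \cite{mz} proved Bergman's gap for Jordan algebras. On the other hand, the gap fails for Lie algebras and for Novikov algebras (see \cite{nov} and the references there). The growth functions of associative algebras were characterized by Bell and Zelmanov \cite{bz}; for recent work on Lie and Jordan algebras see \cite{gr}.

Axial algebras are close relatives of Jordan algebras, and Centrone checked that the Highwater algebra has Gelfand--Kirillov dimension one (see \cite{gs}, Section 3.4). In the problem list of Gorshkov and Shpectorov, Kaygorodov asks whether there is an axial algebra of Gelfand--Kirillov dimension $s$ with $1<s<2$ (\cite{gs}, Problem 3.24(a)). We show that there is. In fact we find all possible growth functions, and we realize them with the fusion law of the Griess algebra itself.

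\begin{theorem}[Theorem A]\label{A}
Let $K$ be a field of characteristic zero, and let $f:\mathbb N\to\mathbb N$ be a nondecreasing function. Suppose that there is a natural number $c$ such that:
\begin{itemize}
\item $\log n\leq c f(cn)$ for all $n$;
\item $f(n)\leq 2^{cn}$ for all $n$.
\end{itemize}
Then there is an infinite dimensional commutative $K$-algebra $A$ with the following properties.
\begin{itemize}
\item[1.] $A$ is generated by four primitive axes of Monster type $(\frac14,\frac1{32})$.
\item[2.] $A$ is simple and has a nondegenerate Frobenius form. If $K\subseteq\mathbb R$, this form is positive definite.
\item[3.] The growth function of $A$ is equivalent to $f$.
\end{itemize}
\end{theorem}

Neither assumption on $f$ can be weakened, because the growth function of every infinite dimensional finitely generated algebra satisfies both (Lemma \ref{L32}). Taking $f(n)=\lceil n^s\rceil$ answers Kaygorodov's question, and shows that the gap between $0$ and $1$ also fails for axial algebras (Corollary \ref{C33}).

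Problem 3.24(b) of \cite{gs} asks for a classification of axial algebras of Gelfand--Kirillov dimension one. We do not give one. We do show that it would have to include continuum many growth types of simple algebras (Corollary \ref{C34}). Note also that our algebras do not satisfy Norton's inequality, so Theorem \ref{A} makes no claim about Majorana algebras.

Our second result covers the fusion law of the Highwater algebra, and allows positive characteristic.

\begin{theorem}\label{B}
Let $K$ be a field of characteristic other than $2$ and $3$, let $\alpha\in K\setminus\{0,1,\frac12\}$, and let $f$ be as in Theorem \ref{A}. Then there is an infinite dimensional commutative $K$-algebra, generated by four primitive axes of Monster type $(\alpha,\frac12)$, whose growth function is equivalent to $f$.
\end{theorem}

Both proofs use the fact that the fusion law of Monster type says very little about products with eigenvectors for the last eigenvalue $\beta$. We arrange for the axes to generate a vector $t$ which has eigenvalue $\beta$ for all of them at once. The square of $t$ then produces an element annihilated by all the generating axes, and this element generates a subalgebra whose growth we prescribe.

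To prescribe the growth we make one choice at each scale $2^k$, and pass to the next scale by squaring. This device goes back to the spaces $V(2^{k+1})\subseteq V(2^k)V(2^k)$ of Lenagan and Smoktunowicz \cite{ls}, and was used in \cite{sm} to bound growth from both sides. Without associativity it takes a much simpler form. The finite dimensional part of the algebra in Theorem \ref{A} is modelled on the weight two subspace of a lattice vertex operator algebra $V_L^+$ and its Ising vectors \cite{dlmn, mi}. All the properties which we need are proved directly.

\subsection*{Notation and definition of axial algebras}

Algebras need not be associative or unital. We write $\mathbb N=\{1,2,\ldots\}$ and $\log=\log_2$.

Let $A$ be an algebra generated by a finite dimensional subspace $U$. Let $U_n$ be the span of all products of at most $n$ elements of $U$, with any bracketing. Then $U_iU_j\subseteq U_{i+j}$. The \emph{growth function} of $A$ is $g_A(n)=\dim U_n$. For nondecreasing functions we write $f\preceq g$ if there is $c\in\mathbb N$ with $f(n)\leq cg(cn)$ for all $n$. We call $f$ and $g$ \emph{equivalent}, and write $f\sim g$, if $f\preceq g\preceq f$. The equivalence class of $g_A$ does not depend on $U$, and it determines the \emph{Gelfand--Kirillov dimension}
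\[
\GK A=\limsup_{n\to\infty}\frac{\log g_A(n)}{\log n}.
\]

Now let $A$ be commutative, and let $1,0,\alpha,\beta\in K$ be distinct. For an idempotent $a\neq0$ put $A_\lambda=A_\lambda(a)=\{x\in A: ax=\lambda x\}$. We call $a$ a \emph{primitive axis of Monster type $(\alpha,\beta)$} if
\[
A=A_1\oplus A_0\oplus A_\alpha\oplus A_\beta,\qquad A_1=Ka,
\]
and the following \emph{fusion law} holds:
\begin{gather}
A_0A_0\subseteq A_0,\qquad A_0A_\alpha\subseteq A_\alpha,\qquad A_\alpha A_\alpha\subseteq A_1+A_0,\label{F1}\\
(A_0+A_\alpha)A_\beta\subseteq A_\beta,\qquad A_\beta A_\beta\subseteq A_1+A_0+A_\alpha.\label{F2}
\end{gather}
An algebra generated by such axes is a \emph{primitive axial algebra of Monster type $(\alpha,\beta)$}.

The projections onto the spaces $A_\lambda$ are polynomials in the operator of multiplication by $a$. Hence they preserve every ideal, and every subalgebra which contains $a$.

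A \emph{Frobenius form} is a symmetric bilinear form with $(xy,z)=(x,yz)$ for all $x,y,z$. Different eigenspaces of $a$ are orthogonal for such a form.

\section{General construction}\label{S1}

In this section $K$ is any field. Let $W=(W_0,W_1,\ldots)$ be a sequence of finite nonempty sets of words in the letters $0,1$. Suppose that each $W_k$ is closed under taking prefixes; in particular it contains the empty word $\emptyset$.

Let $C=C(W)$ be the vector space with basis
\[
h_0,\quad h_1,\quad y_{k,w}\quad(k\geq0,\ w\in W_k).
\]
We write $y_k=y_{k,\emptyset}$. Let $\mathcal T$ consist of the following unordered triples of basis elements, in which repetitions are allowed:
\[
\{h_0,h_0,h_1\},\quad\{h_1,h_1,y_0\},\quad\{y_k,y_k,y_{k+1}\},\quad\{h_i,y_{k,w},y_{k,wi}\}.
\]
Here $k\geq 0$, $i\in\{0,1\}$ and $wi\in W_k$. Define the product of two basis elements $z,z'$ to be the sum of all basis elements $z''$ with $\{z,z',z''\}\in\mathcal T$.

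This makes $C$ a commutative algebra. The products which can be nonzero are
\begin{gather}
h_0^2=h_1,\qquad h_0h_1=h_0,\qquad h_1^2=y_0,\label{M1}\\
y_k^2=y_{k+1},\qquad y_ky_{k+1}=y_k,\qquad y_{k,w}y_{k,wi}=h_i,\label{M2}\\
h_iy_{k,w}=y_{k,wi}+r.\label{M3}
\end{gather}
In \eqref{M3} the term $y_{k,wi}$ is omitted if $wi\notin W_k$. The term $r$ is $y_{k,w'}$ if $w=w'i$, it is $h_1$ if $(i,k,w)=(1,0,\emptyset)$, and it is zero otherwise. By induction on $k$, and then on the length $|w|$, these formulas show that $C$ is generated by $h_0$.

Let $Y$ be the span of the elements $y_{k,w}$. Define the \emph{weight} of $y_{k,w}$ to be $2^k+|w|$, and let $N_W(n)$ be the number of elements $y_{k,w}$ of weight at most $n$. Since $y_0$ has weight one, $N_W(n)\geq1$.

\begin{proposition}\label{P11}
Let $A$ be a finitely generated commutative algebra which contains $C(W)$ as a subalgebra. Suppose that $A=B\oplus C(W)$ as a vector space, where $\dim B<\infty$ and $BY=0$. Then $g_A\sim N_W$.
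\end{proposition}

\begin{proof}
Let $U$ be a finite dimensional generating subspace of $A$. Put $H=B+Kh_0+Kh_1$. Let $F_n$ be the span of $H$ and of the elements $y_{k,w}$ of weight at most $n$.

Choose $c\in\mathbb N$ such that $U+HH\subseteq F_c$. By \eqref{M2}, the product of elements $y_{k,w}$ of weights $i$ and $j$ lies in $F_{i+j}$. By \eqref{M3} and the assumption $BY=0$, the product of an element of $H$ with an element $y_{k,w}$ of weight $j$ lies in $F_{j+1}$. Therefore $F_iF_j\subseteq F_{i+j}$ whenever $i,j\geq c$. It follows that $U_n\subseteq F_{cn}$, and so
\[
g_A(n)\leq\dim H+N_W(cn)\leq(\dim H+1)N_W(cn).
\]

For the lower bound, choose $d$ such that $H+Ky_0\subseteq U_d$. Since $y_{k+1}=y_k^2$, we have $y_k\in U_{d2^k}$ for all $k$. Formula \eqref{M3} gives $y_{k,wi}=h_iy_{k,w}-r$, where $r$ is $0$, $h_1$, or an element $y_{k,w'}$ with $w'$ shorter than $w$. By induction on $|w|$ we get $y_{k,w}\in U_{d(2^k+|w|)}$. Hence $g_A(dn)\geq N_W(n)$.
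\end{proof}

\section{Four axes of type $(\frac14,\frac1{32})$}\label{S2}

In this section $K$ has characteristic zero, and $C=C(W)$ is as in Section \ref{S1}.

Let $E$ be the vector space with basis $\lambda_1,\lambda_2,\mu_1,\mu_2$, equipped with the symmetric bilinear form whose Gram matrix in this basis is
\[
\begin{pmatrix}4&-2&1&0\\-2&4&0&1\\1&0&4&-2\\0&1&-2&4\end{pmatrix}.
\]
The eigenvalues of this matrix are $1,3,5,7$. So the form is nondegenerate, and it is positive definite if $K\subseteq\mathbb R$. Put
\[
\lambda_3=-\lambda_1-\lambda_2,\qquad\mu_3=-\mu_1-\mu_2,\qquad
\Phi=\{\lambda_1,\lambda_2,\lambda_3,\mu_1,\mu_2,\mu_3\}.
\]
Then $(\gamma,\gamma)=4$ for all $\gamma\in\Phi$, and
\begin{equation}\label{IP}
(\lambda_1,\lambda_2)=(\lambda_1,\lambda_3)=-2,\quad
(\lambda_1,\mu_1)=1,\quad(\lambda_1,\mu_2)=0,\quad(\lambda_1,\mu_3)=-1.
\end{equation}

Let $J$ be the Jordan algebra of self-adjoint operators on $E$. Its product is $x\circ x'=\frac12(xx'+x'x)$, where inside traces and in this formula juxtaposition means composition. The form $\tr(xx')$ is a nondegenerate Frobenius form on $J$, and it is positive definite if $K\subseteq\mathbb R$. For $\gamma\in\Phi$ let $\pi_\gamma\in J$ be the orthogonal projection onto $K\gamma$. Then
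\begin{equation}\label{TR}
\tr(\pi_\gamma\pi_\delta)=\frac{(\gamma,\delta)^2}{16}.
\end{equation}

Let $\Omega$ consist of six new symbols $v_\gamma$ $(\gamma\in\Phi)$, one new symbol $t$, and the basis of $C$. Define $\rho:\Omega\to J$ by
\[
\rho(v_\gamma)=\pi_\gamma,\qquad\rho(t)=\tfrac1{16}\,\mathrm{id}_E,\qquad\rho(z)=0\ \text{ for } z\in\Omega\cap C.
\]
Define a function $\theta$ on unordered triples of elements of $\Omega$ as follows:
\begin{itemize}
\item $\theta=\frac14$ on $\{v_{\lambda_1},v_{\lambda_2},v_{\lambda_3}\}$ and on $\{v_{\mu_1},v_{\mu_2},v_{\mu_3}\}$;
\item $\theta=1$ on $\{v_{\lambda_3},v_{\mu_3},t\}$, on $\{t,t,h_0\}$ and on all triples in $\mathcal T$;
\item $\theta=0$ on all other triples.
\end{itemize}
Let $A=J\oplus\bigoplus_{z\in\Omega}Kz$. We make $A$ a commutative algebra by setting, for $x,x'\in J$ and $z,z'\in\Omega$,
\begin{equation}\label{PR}
x\cdot x'=x\circ x',\quad x\cdot z=\tr(x\rho(z))\,z,\quad
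z\cdot z'=\delta_{z,z'}\rho(z)+\sum_{z''\in\Omega}\theta(z,z',z'')z''.
\end{equation}
The last sum is finite. Observe that $C$ is a subalgebra of $A$, and that $A=B\oplus C$, where $B$ is the $17$-dimensional space spanned by $J$, the $v_\gamma$ and $t$. Moreover $BY=0$.

Extend the trace form of $J$ to $A$ by making $\Omega$ an orthonormal set orthogonal to $J$.

\begin{lemma}\label{L21}
This is a nondegenerate Frobenius form on $A$. It is positive definite if $K\subseteq\mathbb R$.
\end{lemma}

\begin{proof}
Only the Frobenius property needs proof, so we check that $(p\cdot q,r)$ is symmetric in $p,q,r\in J\cup\Omega$. If all three lie in $J$, this holds in $J$. If exactly two lie in $J$, the value is zero in every order. If they are $x\in J$ and $z,z'\in\Omega$, the value is $\delta_{z,z'}\tr(x\rho(z))$ in every order. If all three lie in $\Omega$, the value is $\theta(p,q,r)$.
\end{proof}

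For $\gamma\in\{\lambda_1,\lambda_2,\mu_1,\mu_2\}$ put
\[
a_\gamma=\tfrac12(\pi_\gamma+v_\gamma).
\]

\begin{lemma}\label{L22}
Each of the four elements $a_\gamma$ is a primitive axis of Monster type $(\frac14,\frac1{32})$.
\end{lemma}

\begin{proof}
The construction is unchanged if we exchange the letters $\lambda$ and $\mu$. It is also unchanged if we exchange $\lambda_1$ with $\lambda_2$ and $\mu_1$ with $\mu_2$. So it suffices to consider $a=a_{\lambda_1}$. Write $\pi=\pi_{\lambda_1}$ and $v=v_{\lambda_1}$.

We first find the eigenspaces. We have $\pi\cdot\pi=v\cdot v=\pi$ and $\pi\cdot v=v$. Hence $a\cdot a=a$ and $a\cdot(\pi-v)=0$.

Let $J=K\pi\oplus J_{1/2}\oplus J_0$ be the Peirce decomposition, so that $\pi\circ x=\kappa x$ for $x\in J_\kappa$. If $x$ lies in $J_{1/2}$ or $J_0$, then $\tr(x\pi)=0$, so $v\cdot x=0$. Thus $a$ acts as $\frac14$ on $J_{1/2}$ and as $0$ on $J_0$. By \eqref{IP}, \eqref{TR} and \eqref{PR},
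\begin{gather*}
a\cdot v_{\lambda_2}=a\cdot v_{\lambda_3}=\tfrac18(v_{\lambda_2}+v_{\lambda_3}),\qquad a\cdot v_{\mu_2}=0,\qquad a\cdot C=0,\\
a\cdot v_{\mu_1}=\tfrac1{32}v_{\mu_1},\qquad a\cdot v_{\mu_3}=\tfrac1{32}v_{\mu_3},\qquad a\cdot t=\tfrac1{32}t.
\end{gather*}
So $A$ is the direct sum of the eigenspaces
\begin{align*}
A_1&=Ka,\\
A_0&=K(\pi-v)\oplus J_0\oplus K(v_{\lambda_2}-v_{\lambda_3})\oplus Kv_{\mu_2}\oplus C,\\
A_{1/4}&=J_{1/2}\oplus K(v_{\lambda_2}+v_{\lambda_3}),\\
A_{1/32}&=Kv_{\mu_1}\oplus Kv_{\mu_3}\oplus Kt.
\end{align*}

Let $\tau$ be the linear map which changes the signs of $v_{\mu_1},v_{\mu_3},t$ and fixes $J$ and the other elements of $\Omega$. Every triple on which $\theta$ is nonzero has an even number of entries from $\{v_{\mu_1},v_{\mu_3},t\}$, counted with multiplicity. By \eqref{PR}, $\tau$ is therefore an automorphism of $A$. This proves \eqref{F2}.

The fixed subalgebra of $\tau$ is $A_1+A_0+A_{1/4}=B^+\oplus C$, where
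\[
B^+=J\oplus Kv_{\lambda_1}\oplus Kv_{\lambda_2}\oplus Kv_{\lambda_3}\oplus Kv_{\mu_2}.
\]
Here $B^+$ is a subalgebra and $B^+\cdot C=0$. The only triple which contributes to products in $B^+$ is $\{v_{\lambda_1},v_{\lambda_2},v_{\lambda_3}\}$.

Let $R=\mathrm{id}_E-2\pi$ be the reflection in $\lambda_1$. By \eqref{IP},
\[
R\lambda_1=-\lambda_1,\qquad R\lambda_2=-\lambda_3,\qquad R\lambda_3=-\lambda_2,\qquad R\mu_2=\mu_2.
\]
Define a linear map $\sigma$ on $B^+\oplus C$ as follows. It acts on $J$ by $x\mapsto RxR$, it fixes $v_{\lambda_1}$, $v_{\mu_2}$ and $C$, and
\[
\sigma(v_{\lambda_2})=-v_{\lambda_3},\qquad\sigma(v_{\lambda_3})=-v_{\lambda_2}.
\]
Conjugation by $R$ is an automorphism of $J$ which preserves the trace form. It fixes $\pi_{\lambda_1}$ and $\pi_{\mu_2}$, and it exchanges $\pi_{\lambda_2}$ and $\pi_{\lambda_3}$. Hence $\sigma$ preserves the products $x\cdot x'$, $x\cdot v_\gamma$ and $v_\gamma\cdot v_\gamma$. It also preserves the three products $v_{\lambda_i}\cdot v_{\lambda_j}=\frac14v_{\lambda_l}$, where $\{i,j,l\}=\{1,2,3\}$, because it permutes these three vectors with two changes of sign. The products $v_{\mu_2}\cdot v_{\lambda_i}$ are zero. So $\sigma$ is an automorphism of $B^+\oplus C$.

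The map $\sigma$ is the identity on $A_1+A_0$ and is $-1$ on $A_{1/4}$. Consequently
\[
A_0A_{1/4}\subseteq A_{1/4},\qquad A_{1/4}A_{1/4}\subseteq A_1+A_0,\qquad A_0A_0\subseteq A_1+A_0.
\]
Finally, if $p,q\in A_0$, then $(a,p\cdot q)=(a\cdot p,q)=0$ by Lemma \ref{L21}. Since $(a,a)=\frac12$ and $a$ is orthogonal to $A_0$, we get $p\cdot q\in A_0$. This proves \eqref{F1}.
\end{proof}

\begin{lemma}\label{L23}
The four axes $a_\gamma$ generate $A$.
\end{lemma}

\begin{proof}
Let $A'$ be the subalgebra which they generate. The component of $a_{\mu_1}$ in $A_{1/32}(a_{\lambda_1})$ is $\frac12v_{\mu_1}$. Hence $v_{\mu_1}\in A'$, and so $\pi_{\mu_1}\in A'$. By symmetry, $v_\gamma,\pi_\gamma\in A'$ for all $\gamma\in\{\lambda_1,\lambda_2,\mu_1,\mu_2\}$.

For $\xi,\eta\in E$ let $\xi\odot\eta\in J$ be the operator $\zeta\mapsto(\zeta,\xi)\eta+(\zeta,\eta)\xi$. Then $\pi_\gamma=\frac18\,\gamma\odot\gamma$ and
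\[
\pi_\gamma\circ(\xi\odot\eta)=\tfrac18\big((\gamma,\xi)\,\gamma\odot\eta+(\gamma,\eta)\,\gamma\odot\xi\big).
\]
Taking $\xi=\eta$, we see that $A'$ contains $\gamma\odot\xi$ for any two basis vectors of $E$ which are not orthogonal. In particular it contains $\lambda_1\odot\lambda_2$. The two orthogonal pairs are obtained from
\[
\pi_{\mu_2}\circ(\lambda_1\odot\lambda_2)=\tfrac18\,\mu_2\odot\lambda_1,\qquad
\pi_{\mu_1}\circ(\lambda_1\odot\lambda_2)=\tfrac18\,\mu_1\odot\lambda_2.
\]
Thus $J\subseteq A'$. Next,
\[
v_{\lambda_3}=4v_{\lambda_1}\cdot v_{\lambda_2},\quad
v_{\mu_3}=4v_{\mu_1}\cdot v_{\mu_2},\quad
t=v_{\lambda_3}\cdot v_{\mu_3},\quad
h_0=t\cdot t-\tfrac1{16}\,\mathrm{id}_E.
\]
Since $h_0$ generates $C$, we have $A'=A$.
\end{proof}

The next proof is the usual argument with the Frobenius form; compare \cite{kms}.

\begin{lemma}\label{L24}
The algebra $A$ is simple.
\end{lemma}

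\begin{proof}
Let $I$ be an ideal and let $a$ be one of the four axes. For $p\in I$, the component of $p$ in $A_1(a)$ is $2(p,a)a$, and it lies in $I$. So either $a\in I$, or $a$ is orthogonal to $I$.

Suppose that $I$ contains none of the four axes. Then $I^\perp$ is an ideal which contains all of them. By Lemma \ref{L23} we have $I^\perp=A$, and so $I=0$.

Suppose that $I$ contains some $a_\gamma$. For $\delta\neq\gamma$ we have $(a_\gamma,a_\delta)=(\gamma,\delta)^2/64$. Hence $a_\delta\in I$ whenever $(\gamma,\delta)\neq0$. Neighbouring vectors in the list $\lambda_1,\lambda_2,\mu_2,\mu_1$ are not orthogonal. So $I$ contains all four axes, and $I=A$.
\end{proof}

We note that $(t\cdot t,h_0\cdot h_0)=0$ while $(t\cdot h_0,t\cdot h_0)=1$. This is the failure of Norton's inequality $(p\cdot p,q\cdot q)\geq(p\cdot q,p\cdot q)$ mentioned in the introduction.

\section{Dimensions of axial algebras of Monster type}\label{S3}

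In this section we prove Theorem \ref{A}. It remains to choose the sets $W_k$.

\begin{lemma}\label{L31}
Let $f$ be as in Theorem \ref{A}. Then there is a sequence $W$ as in Section \ref{S1} such that $N_W\sim f$.
\end{lemma}

\begin{proof}
Put $m_0=f(1)$, and $m_k=1+f(2^k)-f(2^{k-1})$ for $k\geq1$. Then $m_k\geq1$ and
\[
m_0+\cdots+m_k=f(2^k)+k.
\]
Order the words in the letters $0,1$ by length, and order words of equal length lexicographically. Let $W_k$ consist of the first $m_k$ words. This set is closed under taking prefixes. Since $m_k\leq f(2^k)\leq2^{c2^k}$, every $w\in W_k$ satisfies $|w|\leq\log m_k\leq c2^k$.

If $y_{j,w}$ has weight at most $n$, then $j\leq\lfloor\log n\rfloor$. Therefore
\[
N_W(n)\leq f(n)+\log n\leq(c+1)f(cn).
\]
On the other hand, let $k=\lceil\log n\rceil$. Every $y_{j,w}$ with $j\leq k$ has weight at most $(c+1)2^k\leq2(c+1)n$. Therefore
\[
N_W(2(c+1)n)\geq f(2^k)\geq f(n).\qedhere
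\]
\end{proof}

\noindent{\bf Proof of Theorem \ref{A}.} Choose $W$ by Lemma \ref{L31}, and let $A$ be the algebra of Section \ref{S2}. It is infinite dimensional, because it contains all the $y_k$. Part 1 follows from Lemmas \ref{L22} and \ref{L23}. Part 2 follows from Lemmas \ref{L21} and \ref{L24}. Since $A=B\oplus C(W)$ with $\dim B=17$ and $BY=0$, Proposition \ref{P11} gives $g_A\sim N_W\sim f$. This is part 3. \qed

\medskip

We now show that no other growth functions occur.

\begin{lemma}\label{L32}
Let $A$ be any infinite dimensional finitely generated algebra. Then there is $c$ such that $\log n\leq g_A(n)\leq2^{cn}$ for all $n$.
\end{lemma}

\begin{proof}
Let $U$ be a generating subspace of dimension $d$. A product of $j$ factors has at most $4^{j-1}$ bracketings. Hence $g_A(n)\leq\sum_{j=1}^n4^{j-1}d^j\leq(4d)^n$.

If $U_{2n}=U_n$ for some $n$, then $U_nU_n\subseteq U_n$, so $A=U_n$ is finite dimensional. Thus $g_A(2n)>g_A(n)$ for all $n$, and so $g_A(2^k)\geq k+1$. The lower bound follows.
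\end{proof}

\begin{corollary}\label{C33}
Let $K$ be a field of characteristic zero, and let $s\in[0,\infty]$. Then there is an infinite dimensional simple primitive axial algebra of Monster type $(\frac14,\frac1{32})$ over $K$, generated by four axes, with Gelfand--Kirillov dimension $s$.
\end{corollary}

\begin{proof}
Apply Theorem \ref{A}. Take $f(n)=\lceil\log(n+1)\rceil$ if $s=0$, take $f(n)=\lceil n^s\rceil$ if $0<s<\infty$, and take $f(n)=2^n$ if $s=\infty$.
\end{proof}

\begin{corollary}\label{C34}
Over every field of characteristic zero there are continuum many simple primitive axial algebras of Monster type $(\frac14,\frac1{32})$, each generated by four axes, which have Gelfand--Kirillov dimension one and pairwise inequivalent growth functions. In particular, they are pairwise nonisomorphic.
\end{corollary}

\begin{proof}
The functions $\lceil n(\log(n+1))^b\rceil$, for real $b\geq0$, are pairwise inequivalent and satisfy the assumptions of Theorem \ref{A}.
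\end{proof}

\section{The fusion law of the Highwater algebra}\label{S4}

Here we prove Theorem \ref{B}. As in Jordan algebras, the eigenvalue $\frac12$ allows an idempotent to be moved by derivations. We will construct one axis, and obtain the other three from it by exponentiating derivations.

Let $K$ and $\alpha$ be as in Theorem \ref{B}. Let $V=K^3$, written as columns, and let $S$ be the space of symmetric $3\times3$ matrices. For $u,v\in V$ put $u*v=\frac12(uv^T+vu^T)\in S$. Let $\hat u$ be the skew-symmetric matrix of the map $v\mapsto u\times v$.

The commutators $[\hat u,s]$, for $u\in V$ and $s\in S$, span the space $S_0$ of symmetric matrices of trace zero. Indeed, they lie in $S_0$, and in terms of matrix units we have, for the third coordinate vector $u$,
\[
[\hat u,E_{11}]=E_{12}+E_{21},\qquad[\hat u,E_{12}+E_{21}]=2(E_{22}-E_{11}).
\]
The same holds after a cyclic permutation of the indices. Since $u\times u=0$, we also have $[\hat u,u*u]=0$ for all $u$. As $6\neq0$ in $K$, polarization gives
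\begin{equation}\label{CY}
[\hat u,v*w]+[\hat v,w*u]+[\hat w,u*v]=0.
\end{equation}

Let $P=\{p(s):s\in S\}$ and $Q=\{q(s):s\in S\}$ be two copies of $S$, and let $O=\{o(s):s\in S_0\}$ be a copy of $S_0$. Put
\[
B=Ke\oplus V\oplus P\oplus Q\oplus O\oplus Kt,\qquad A=B\oplus C(W).
\]
We define a commutative product on $A$, extending the product of $C=C(W)$. The element $e$ acts as $1$ on $Ke$, as $0$ on $P\oplus C$, as $\alpha$ on $Q$, and as $\frac12$ on $V\oplus O\oplus Kt$. For $u,v\in V$, $s\in S$ and $s'\in S_0$ we set
\begin{align*}
u\cdot v&=\tfrac12p(u*v)+(\tfrac12-\alpha)q(u*v),& t\cdot t&=h_0,\\
u\cdot p(s)&=-\tfrac12o([\hat u,s]),& p(s)\cdot o(s')&=\tr(ss')\,t,\\
u\cdot q(s)&=(\tfrac12-\alpha)o([\hat u,s]),& q(s)\cdot o(s')&=-\tr(ss')\,t.
\end{align*}
All other products between the listed summands are zero.

\begin{lemma}\label{L41}
The element $e$ is a primitive axis of Monster type $(\alpha,\frac12)$.
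\end{lemma}

\begin{proof}
The eigenspaces are $A_1=Ke$, $A_0=P\oplus C$, $A_\alpha=Q$ and $A_{1/2}=V\oplus O\oplus Kt$. We have $A_0A_0\subseteq C$ and $A_0A_\alpha=A_\alpha A_\alpha=0$, which gives \eqref{F1}. We also have $(A_0+A_\alpha)A_{1/2}\subseteq O\oplus Kt$ and $A_{1/2}A_{1/2}\subseteq P\oplus Q\oplus C$, which gives \eqref{F2}.
\end{proof}

For $u\in V$ define a linear map $D_u:A\to A$ which vanishes on $O\oplus Kt\oplus C$ and satisfies
\begin{align*}
D_ue&=u,& D_uv&=p(u*v)+q(u*v),\\
D_up(s)&=o([\hat u,s]),& D_uq(s)&=-o([\hat u,s]).
\end{align*}

\begin{lemma}\label{L42}
The map $D_u$ is a derivation of $A$, and $1+D_u+\frac12D_u^2$ is an automorphism of $A$.
\end{lemma}

\begin{proof}
Write $D=D_u$. We check that $D(x\cdot y)=Dx\cdot y+x\cdot Dy$ when each of $x,y$ lies in one of the listed summands.

Let $x=e$. We must show that $D(e\cdot y)-e\cdot Dy=u\cdot y$. For $y=e$, $v$, $p(s)$ and $q(s)$, the left hand side is respectively
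\[
\tfrac12u,\qquad\tfrac12p(u*v)+(\tfrac12-\alpha)q(u*v),\qquad-\tfrac12o([\hat u,s]),\qquad(\tfrac12-\alpha)o([\hat u,s]),
\]
as required. For $y\in O\oplus Kt\oplus C$ both sides vanish.

Let $x=v$ and $y=w$ lie in $V$. Then
\[
D(v\cdot w)=\alpha\,o([\hat u,v*w]),\qquad
Dv\cdot w+v\cdot Dw=-\alpha\,o\big([\hat w,u*v]+[\hat v,u*w]\big).
\]
These are equal by \eqref{CY}.

In the remaining cases neither element lies in $Ke$, and at most one lies in $V$. Then $x\cdot y\in O\oplus Kt\oplus C$, so $D(x\cdot y)=0$. The elements $p(s)+q(s)$ annihilate $P\oplus Q\oplus O\oplus Kt\oplus C$, and $O$ annihilates $V\oplus O\oplus Kt\oplus C$. Hence both $Dx\cdot y$ and $x\cdot Dy$ vanish, unless $x$ and $y$ both lie in $P\oplus Q$. In that case, up to a common sign, their sum has the form
\[
\big(\tr([\hat u,s]s')+\tr(s[\hat u,s'])\big)\,t=\tr([\hat u,ss'])\,t=0.
\]
So $D$ is a derivation.

Since $D(p(s)+q(s))=0$, we have $D^3=0$. Put $\varphi=1+D+\frac12D^2$; this map is invertible. As $4!\neq0$ in $K$, the Leibniz formula gives
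\[
\varphi(x)\cdot\varphi(y)=\sum_{i,j\leq2}\frac{D^ix\cdot D^jy}{i!\,j!}=\sum_{n\leq4}\frac{D^n(x\cdot y)}{n!}=\varphi(x\cdot y).\qedhere
\]
\end{proof}

\noindent{\bf Proof of Theorem \ref{B}.} Choose $W$ by Lemma \ref{L31}. Let $u_1,u_2,u_3$ be a basis of $V$. By Lemmas \ref{L41} and \ref{L42}, the element $e$ and the three elements
\[
a_i=(1+D_{u_i}+\tfrac12D_{u_i}^2)e=e+u_i+\tfrac12p(u_i*u_i)+\tfrac12q(u_i*u_i)
\]
are primitive axes of Monster type $(\alpha,\frac12)$.

Let $A'$ be the subalgebra which they generate. It contains the components of each of its elements in the eigenspaces of $e$. Applying this to the $a_i$ gives $V\subseteq A'$. Applying it to the products $u\cdot v$ gives $P\oplus Q\subseteq A'$, because $\alpha\neq\frac12$. The products $u\cdot p(s)$ span $O$. For $s=E_{12}+E_{21}$ we have $p(s)\cdot o(s)=2t$. Finally, $t\cdot t=h_0$ generates $C$. Hence $A'=A$.

The algebra $A$ is infinite dimensional, $B$ is finite dimensional and $BY=0$. By Proposition \ref{P11}, $g_A\sim N_W\sim f$. \qed

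\end{document}
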